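\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\ZP}{\mathbb Z_+}
\newcommand{\IP}{\mathbb P}
\newcommand{\IE}{\mathbb E}
\newcommand{\rP}{\mathrm P}
\newcommand{\rE}{\mathrm E}
\newcommand{\0}{\mathbf 0}
\newcommand{\DF}{\mathbb D_{\mathrm F}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
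\newcommand{\cQ}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm e}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\as}{\ \text{a.s.}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\let\phi=\varphi

\title{Recurrence and rate of escape of the leftmost particle in heterogeneous semi-infinite exclusion systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a semi-infinite exclusion process on $\Z$ in which each particle has its own jump rates, started from a finite perturbation of the close-packed state. For the Lamperti-type rates of Menshikov, Popov and Wade, we find the almost-sure rate of escape of the leftmost particle, including the constant, prove a central limit theorem, and show that the critical case is null recurrent. For arbitrary bounded positive rates, we give an explicit integral test that decides whether the system is recurrent, and identifies the rightmost site that the leftmost particle visits infinitely often. The test shows that recurrent and transient sites can coexist. We also prove that the displacement is either ballistic or $O(\sqrt{t\log t})$, with the optimal constant. These results settle both problems posed by Menshikov, Popov and Wade.
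\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{The leftmost particle}

Particles labelled by $\N:=\{1,2,\ldots\}$ occupy sites $X_1(t)<X_2(t)<\cdots$ of $\Z$ at time $t\ge0$. Particle $k$ tries to step to the left at rate $a_k$ and to the right at rate $b_k$, and a step onto an occupied site is cancelled. This system was studied by Menshikov, Popov and Wade~\cite{MPW25,MPW26}. As in~\cite{MPW26}, the following condition is in force throughout.

\begin{description}
\item[(A)] For some $B<\infty$, all the rates $a_k,b_k$ lie in $(0,B]$.
\end{description}

Let $\eta_k(t):=X_{k+1}(t)-X_k(t)-1$ be the size of the $k$th gap, and let $\eta:=(\eta_k)_{k\in\N}$. Write $\ZP:=\N\cup\{0\}$, $\|u\|:=\sum_k u_k$, and $\DF:=\{u\in\ZP^\N:\|u\|<\infty\}$. We always start from $X_1(0)=0$ and a fixed $\eta(0)\in\DF$. Then $\eta$ is an irreducible, non-explosive Markov chain on the countable set $\DF$, and
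\begin{equation}
\label{eq:N}
-X_1(t)=N(t)-N(0),\quad\text{where } N(t):=\|\eta(t)\|.
\end{equation}
The state $\0\in\DF$ is the close-packed configuration.

The main theorem of~\cite{MPW26} (Theorem~1.3 there) concerns the \emph{Lamperti-type} rates
\begin{equation}
\label{eq:lamperti}
a_k=\frac12-\frac\mu k,\qquad b_k=\frac12+\frac\mu k,\qquad 0<\mu<\frac12 .
\end{equation}
It states that $\eta$ is positive recurrent if $\mu>1/4$, and that for $\mu<1/4$ there are positive constants $c,C$ such that, a.s., for all large $t$,
\begin{equation}
\label{eq:old}
c\,t^{\frac12-2\mu}<-X_1(t)<C\,(t\log t)^{\frac12-2\mu}.
\end{equation}
The case $\mu=1/4$ was left open. Our first result replaces~\eqref{eq:old} by a limit and settles the critical case. We write $\Rightarrow$ for convergence in distribution, and $\asymp$ when the ratio of the two sides is eventually bounded away from $0$ and $\infty$.

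\begin{theorem}
\label{thm:lamperti}
Let the rates be given by~\eqref{eq:lamperti}.
\begin{enumerate}[label=(\alph*)]
\item If $0<\mu<1/4$, then
\[
\lim_{t\to\infty}\frac{-X_1(t)}{t^{\frac12-2\mu}}=C_\mu:=\frac{2^{\frac12-2\mu}\,\Gamma(1+2\mu)}{(1-4\mu)\,\Gamma(1-2\mu)\,\Gamma(\frac12+2\mu)},\as,
\]
and $t^{\mu-\frac14}\bigl(X_1(t)-\IE X_1(t)\bigr)\Rightarrow\mathcal N(0,C_\mu)$.
\item If $\mu=1/4$, then $\eta$ is null recurrent, and $\IP[\eta(t)=\0\mid\eta(0)=\0]\asymp t^{-1/4}$. Moreover,
\[
\frac{X_1(t)+\frac14\log t}{\sqrt{\log t}}\Rightarrow\mathcal N(0,\tfrac14),
\quad\text{and}\quad
\lim_{t\to\infty}\frac{\max_{s\le t}|X_1(s)|}{\log t}=\frac{3}{2\log3},\as
\]
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\roman*),wide]
\item For $\mu=0$, the symmetric exclusion process, Arratia~\cite{arratia} proved that $|X_1(t)|\sim\sqrt{t\log t}$, a.s. On this basis, Remarks~1.4(viii) of~\cite{MPW26} suggested that the upper bound in~\eqref{eq:old} might have the right order. Part~(a) shows that it is the lower bound that does.
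\item The $\log 3$ in part~(b) comes from the ratio $a_1/b_1=1/3$, which governs the tail of the first gap.
\end{enumerate}
\end{remarks}

\subsection{General rates and the customer random walk}

Regard $\eta_k$ as the number of \emph{customers} at the $k$th queue of a Jackson network~\cite{kipnis,MPW25}. Customers arrive at queue $1$ at rate $a_1$. A non-empty queue $k$ sends a customer to $k+1$ at rate $a_{k+1}$ and to $k-1$ at rate $b_k$, and a customer sent to $0$ leaves. The \emph{customer random walk} $\zeta$ of~\cite{MPW26} is the birth--death chain on $\ZP$ with these rates. Let $\rP_k$ and $\rE_k$ refer to $\zeta$ started at $k$, and let $\tau$ be its hitting time of $0$. Its reversible measure, conductances and scale function are, for $k\in\ZP$,
\[
\alpha_k:=\frac{a_1\cdots a_k}{b_1\cdots b_k},\qquad c_k:=a_{k+1}\alpha_k=b_{k+1}\alpha_{k+1},\qquad f(k):=\sum_{l=0}^{k-1}\frac1{c_l},
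\]
with $\alpha_0=1$ and $f(0)=0$. Unless a range is shown, sums, products and suprema in $k$ are over $\N$.

Problem~1.5 of~\cite{MPW26} asks whether $\log|X_1(t)|/\log t$ can have a limit in $(1/2,1)$. The following dichotomy shows that it cannot.

\begin{theorem}
\label{thm:dichotomy}
\begin{enumerate}[label=(\alph*)]
\item If $\alpha_k>1$ for some $k$, then $\liminf_{t\to\infty}(-X_1(t)/t)>0$, a.s.
\item If $\alpha_k\le1$ for all $k$, then $\limsup_{t\to\infty}|X_1(t)|/\sqrt{t\log t}\le\sqrt{2B}$, a.s.
\end{enumerate}
\end{theorem}

By Arratia's theorem, equality holds in~(b) when $a_k=b_k=B$ for all $k$. Part~(a) is the easy half, and can also be deduced from the results on finite systems in~\cite{MMPW}.

To classify recurrence, it remains to treat case~(b). There $c_k\le B$, so $f(k)\ge k/B$ and $\zeta$ is recurrent. For $t>0$ and $j\in\ZP$, define (with $0^0:=1$)
\begin{equation}
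\label{eq:r}
r_k(t):=\min\Bigl\{\alpha_k,\bigl(1-\sqrt{f(k)/t}\,\bigr)^+\Bigr\},\qquad
I_j:=\int_0^\infty\Bigl(\sum_k r_k(t)\Bigr)^j\prod_k\bigl(1-r_k(t)\bigr)\ud t .
\end{equation}
For each $t$, only finitely many $r_k(t)$ are non-zero.

\begin{theorem}
\label{thm:test}
Suppose that $\alpha_k\le1$ for all $k$, and let $\kappa:=\inf\{j\in\ZP:I_j=\infty\}$, with $\inf\emptyset:=\infty$. Then $\liminf_{t\to\infty}N(t)=\kappa$, a.s.; equivalently,
\[
\limsup_{t\to\infty}X_1(t)=\|\eta(0)\|-\kappa,\as
\]
In particular, $\eta$ is recurrent if and only if $I_0=\infty$, and $X_1(t)\to-\infty$ a.s.\ if and only if $I_j<\infty$ for every $j$.
\end{theorem}

Problem~2.6 of~\cite{MPW26} asks whether one can have $0<\liminf_{t\to\infty}|X_1(t)|<\infty$, a.s. Part~(b) of the next result, with $\eta(0)=\0$, says that one can.

\begin{corollary}
\label{cor:series}
\begin{enumerate}[label=(\alph*)]
\item If $\sup_k\alpha_k<1$, then $I_j=\infty$ if and only if
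\begin{equation}
\label{eq:series}
\sum_{n=1}^\infty\frac{(\alpha_1+\cdots+\alpha_n)^j}{a_{n+1}\alpha_n}\prod_{k=1}^n(1-\alpha_k)=\infty .
\end{equation}
\item For every $J\in\N$, there are rates satisfying Condition~\textup{(A)} for which $\kappa=J$.
\end{enumerate}
\end{corollary}

The limit theorems in Theorem~\ref{thm:lamperti} come from a general result, stated in terms of
\[
m(t):=a_1\rE_1[\tau\wedge t].
\]

\begin{theorem}
\label{thm:rate}
Suppose that $\sup_k\alpha_k<1$ and $\sum_k\alpha_k=\infty$. Let $\alpha^*:=\limsup_{k\to\infty}\alpha_k$.
\begin{enumerate}[label=(\alph*)]
\item If $m(t)/\log t\to\infty$, then
\[
1\le\liminf_{t\to\infty}\frac{-X_1(t)}{m(t)}\le\limsup_{t\to\infty}\frac{-X_1(t)}{m(t)}\le\frac1{1-\alpha^*},\as
\]
\item If $\alpha^*=0$, then $-\IE X_1(t)\sim\Var X_1(t)\sim m(t)$, and
\[
\frac{X_1(t)-\IE X_1(t)}{\sqrt{m(t)}}\Rightarrow\mathcal N(0,1).
\]
\end{enumerate}
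\end{theorem}

\begin{remarks}
\begin{enumerate}[label=(\roman*),wide]
\item The lower bound in Theorem~\ref{thm:rate}(a) is due to~\cite[Theorem~2.4]{MPW26}, where it is obtained by comparison with an $M/G/\infty$ queue. The upper bound is new. For the ``dog and sheep'' rates $a_1<1=b_1=a_2=b_2=\cdots$ it gives $-X_1(t)\asymp\sqrt t$, a.s., in place of the upper bound $t^{\frac12+\delta}$ in~\cite[Theorem~1.19]{MPW25}.
\item The form of Theorem~\ref{thm:test} is modelled on Popov's test~\cite{P25} for the $M/G/\infty$ queue, in which customers do not interact and the integrand is $m(t)^j\re^{-m(t)}$. Reversibility was used in~\cite[\S2.5]{MPW26} to construct one null-recurrent example. The later paper~\cite{MPWre} treats a different question, the decomposition into stable clouds when the rates are i.i.d.
\item Remark~2.9 of~\cite{MPW26} anticipated that the critical case could be sensitive to finitely many rates, and this is so. Change finitely many rates in~\eqref{eq:lamperti} with $\mu=1/4$, keeping $\alpha_k<1$ for all $k\in\N$. Then $\alpha_k=c/k+O(k^{-2})$ for some $c>0$. By~\eqref{eq:series}, $\eta$ is recurrent if $c\le2$, and $X_1(t)\to-\infty$ if $c>2$. The unchanged rates have $c=1/2$.
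\end{enumerate}
\end{remarks}

Our results do not give the exact constant in the rate of escape when $\alpha^*>0$.

\begin{problem}
In the setting of Theorem~\ref{thm:rate}(a), does $-X_1(t)/m(t)$ converge a.s.\ whenever $a_k$ and $\alpha_k$ converge to positive limits?
\end{problem}

Section~\ref{sec:escape} deals with the rate of escape and proves Theorems~\ref{thm:rate}, \ref{thm:lamperti} and~\ref{thm:dichotomy}, in that order. Section~\ref{sec:test} proves Theorem~\ref{thm:test} and Corollary~\ref{cor:series}. The letters $c,C$ denote positive finite constants that may change from line to line.

\section{Rate of escape}
\label{sec:escape}

\subsection{Overview}
\label{sec:overview}

Our arguments combine the reversibility of $\eta$ with its monotonicity. We first record these properties, and some facts about the customer walk.

Write $\IP_u$ for the law of $\eta$ started at $u$, $P_t$ for its semigroup, and $\cL$ for its generator. Let $\cA$ be the generator of $\zeta$. Let $e_k$ be the configuration with a single customer, at $k$, and put $e_0:=\0$. Every transition of $\eta$ crosses an edge $\{u+e_k,u+e_{k+1}\}$, with $u\in\DF$ and $k\in\ZP$, at rate $a_{k+1}$ forwards and $b_{k+1}$ backwards. So the measure $\pi(u):=\prod_k\alpha_k^{u_k}$ is reversible, and the Dirichlet form of $\eta$ on $\ell^2(\pi)$ is
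\[
\cE(F)=\sum_{u\in\DF}\pi(u)\,D\bigl(k\mapsto F(u+e_k)\bigr),\quad\text{where } D(z):=\sum_{k\ge0}c_k(z_{k+1}-z_k)^2 .
\]
The Cauchy--Schwarz inequality gives $(z_k-z_0)^2\le f(k)D(z)$, and so
\begin{equation}
\label{eq:path}
\sum_u\pi(u)\bigl(F(u+e_k)-F(u)\bigr)^2\le f(k)\,\cE(F).
\end{equation}

For a summable sequence $q$ in $[0,1)$, let $\nu_q(u):=\prod_k(1-q_k)q_k^{u_k}$, a product-geometric law on $\DF$. We order $\DF$ coordinatewise. Harris's inequality~\cite{harris} says that two non-increasing functions have non-negative covariance under a product measure. We also need the Poincar\'e inequality for a geometric variable $\xi$ with $\IP[\xi=i]=(1-\alpha)\alpha^i$, $i\in\ZP$:
\begin{equation}
\label{eq:poincare}
\Var g(\xi)\le\frac{4\alpha}{(1-\alpha)^2}\,\IE\bigl[(g(\xi+1)-g(\xi))^2\bigr].
\end{equation}
It follows from Young's convolution inequality, applied to
$\alpha^{i/2}|g(i)-g(0)|\le\sum_{l<i}\alpha^{(i-l)/2}\cdot\alpha^{l/2}|g(l+1)-g(l)|$.

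Monotonicity comes from \emph{second-class customers}, as in~\cite[\S2.2]{MPW26}. Run $\eta$ from $u$. Let an extra customer follow an independent copy of $\zeta$, started at $k$ and stopped at $0$, whose clock is paused whenever $\eta$ has a customer at the same queue. If $Z(t)$ is the position of the extra customer, then the process $\eta(t)+e_{Z(t)}$ has law $\IP_{u+e_k}$. Hence $P_t$ preserves the class of non-increasing functions. Also, the processes started at $\0$ and at $u$ can be coupled so that their values of $N(t)$ never differ by more than $\|u\|$. By~\eqref{eq:N}, it is therefore enough to prove Theorems~\ref{thm:lamperti}, \ref{thm:dichotomy} and~\ref{thm:rate} for $\eta(0)=\0$, when $-X_1=N$.

The \emph{$n$-truncated system} is obtained by setting $a_{n+1}=0$. It is a reversible chain on $\ZP^n$, and all of the above applies to it. Start it and the original system close-packed, and drive both by the same Poisson clocks. Each particle of the truncated system then stays weakly to the right of its counterpart, so truncation can only decrease $N(t)$.

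\begin{lemma}
\label{lem:walk}
For $k\in\N$, let $\rho_k(t):=\alpha_k\rP_k[\tau\le t]$. Then
\begin{equation}
\label{eq:rho}
\rho_k(t)=a_1\int_0^t\rP_1[\zeta_s=k,\ \tau>s]\ud s,\qquad
\sum_k\rho_k(t)=m(t),\qquad\sum_kf(k)\rho_k(t)=t.
\end{equation}
In particular, for every $s>0$,
\begin{equation}
\label{eq:m-upper}
m(t)\le\frac ts+\sum_{k\in\N:\,f(k)\le s}\alpha_k .
\end{equation}
\end{lemma}

\begin{proof}
Under $\rP_k$, the density of $\tau$ at $s$ is $b_1\rP_k[\zeta_s=1,\ \tau>s]$. Reversibility of $\zeta$ and $\alpha_1b_1=a_1$ give the first identity. Summing over $k$ gives the second. The third holds because $f(\zeta_{s\wedge\tau})$ is a martingale and $f(1)=1/a_1$. For~\eqref{eq:m-upper}, use $\rho_k(t)\le\alpha_k$ when $f(k)\le s$, and the third identity for the other terms.
\end{proof}

\subsection{Upper bound: comparison with a time-dependent product measure}

The upper bound in~\eqref{eq:old} was obtained from a stationary measure. We use instead a product measure whose parameters follow the mean profile $\rho(t)$ of non-interacting customers. (Different product-form bounds for finite Jackson networks, by independent $M/M/1$ queues, were given by Massey~\cite{massey}.)

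\begin{lemma}
\label{lem:sandwich}
Suppose that $\alpha_k\le1$ for all $k$, and let $t>0$. For all $u\in\DF$ and $k\in\N$,
\begin{equation}
\label{eq:ratio}
\IP_\0[\eta(t)=u+e_k]\le\rho_k(t)\,\IP_\0[\eta(t)=u].
\end{equation}
Under $\IP_\0$, the law of $\eta(t)$ is stochastically dominated by $\nu_{\rho(t)}$, and $N(t)$ stochastically dominates a Poisson variable with mean $m(t)$.
\end{lemma}

\begin{proof}
Let $h_t(u):=\IP_u[\eta(t)=\0]$. By reversibility,
\begin{equation}
\label{eq:h}
\IP_\0[\eta(t)=u]=\pi(u)h_t(u).
\end{equation}
If $\eta(t)+e_{Z(t)}=\0$, then $\eta(t)=\0$ and the independent walk driving $Z$ has $\tau\le t$. Thus $h_t(u+e_k)\le h_t(u)\rP_k[\tau\le t]$, which is~\eqref{eq:ratio}.

Now $\rho(t)$ is a summable sequence in $(0,1)$, and~\eqref{eq:ratio} says that the law of $\eta(t)$ has a non-increasing density with respect to $\nu_{\rho(t)}$. Harris's inequality gives the upper comparison. For the lower one, Lemma~2.3 of~\cite{MPW26} states that $N$ dominates an initially empty $M/G/\infty$ queue with arrival rate $a_1$ and service time distributed as $\tau$ under $\rP_1$. The length of that queue at time $t$ is Poisson with mean $m(t)$.
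\end{proof}

Under the hypotheses of Theorem~\ref{thm:rate}, $\rho_k(t)\uparrow\alpha_k$ and $m(t)\to\infty$. Lemma~\ref{lem:sandwich} gives
\begin{equation}
\label{eq:mean}
m(t)\le\IE_\0N(t)\le m(t)+C\Delta(t),\quad\text{where }\Delta(t):=\sum_k\alpha_k\rho_k(t),
\end{equation}
and, for $1<\theta<1/\sup_k\alpha_k$,
\begin{equation}
\label{eq:mgf}
\log\IE_\0\theta^{N(t)}\le\sum_k\log\frac{1-\rho_k(t)}{1-\theta\rho_k(t)}\le(\theta-1)\sum_k\frac{\rho_k(t)}{1-\theta\alpha_k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:rate}(a)]
The last sum in~\eqref{eq:mgf} is at most $(1+o(1))m(t)/(1-\theta\alpha^*)$. Given $y>1/(1-\alpha^*)$, Markov's inequality with $\theta$ close to $1$ gives $\IP_\0[N(t)>ym(t)]\le\re^{-cm(t)}$ for large $t$. For $y<1$, the Poisson comparison gives $\IP_\0[N(t)<ym(t)]\le\re^{-cm(t)}$. These bounds are summable over integer $t$, so the result holds along the integers. For $t\in[n,n+1]$,
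\begin{equation}
\label{eq:interp}
N(n+1)-A_n\le N(t)\le N(n)+A_n,
\end{equation}
where $A_n$ is the number of arrivals in $[n,n+1]$. Since $A_n=o(\log n)$, a.s., and $0\le m'\le a_1$, the result extends to all $t$.
\end{proof}

\subsection{Fluctuations}

When $\alpha_k$ decays slowly, the gap $\Delta(t)$ in~\eqref{eq:mean} is much larger than $\sqrt{m(t)}$, so Lemma~\ref{lem:sandwich} does not give a central limit theorem. We write $N(t)-m(t)$ as a martingale plus a term caused by queueing, and show that the latter has small variance.

\begin{proof}[Proof of Theorem~\ref{thm:rate}(b)]
Since $\alpha_k\to0$, we have $\Delta(t)=o(m(t))$, and~\eqref{eq:mean} gives the claim about the mean.

For fixed $t$, as $n\to\infty$, the $n$-truncated version of $N(t)$ is eventually equal to $N(t)$, and it is bounded by the number of arrivals. So it converges in $L^2$. Similarly, by~\eqref{eq:rho}, the truncated version of $\rho(t)$ converges in $\ell^1$. Choose $n=n(t)$ so that both errors are at most $1$. It then suffices to treat the $n$-truncated system, to which all notation in this proof now refers. Lemma~\ref{lem:walk} and the upper bounds in Lemma~\ref{lem:sandwich} hold for it with the same proofs, and the constants below do not depend on $n$. Let $\nu:=\nu_{(\alpha_1,\ldots,\alpha_n)}$ be its stationary law.

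\emph{Step 1: the martingale.} Let $\psi_k(s):=\rP_k[\tau>s]$. Then $\psi_0=0$, and $\psi_k'=(\cA\psi)_k\le0$ for $1\le k\le n$. Put
\[
W_s(u):=\sum_{k=1}^n|\psi_k'(s)|\,(u_k-1)^+,\qquad Y:=\int_0^tW_{t-s}(\eta(s))\ud s .
\]
As $\eta(s)$ is dominated by $\nu$, we have $\IE_\0Y\le C\sum_k\alpha_k^2(1-\psi_k(t))=C\Delta(t)$.

For any $z$ with $z_0=0$,
\[
\cL\sum_kz_ku_k=a_1z_1+\sum_k\1{u_k>0}(\cA z)_k .
\]
For $i=1,2$, let $M^{(i)}$ be the Dynkin martingale of the process $\sum_k\psi_k(t-s)^i\eta_k(s)$, $0\le s\le t$. This process starts at $0$ and ends at $N(t)$. With $\psi$ evaluated at $t-s$, the predictable quadratic variation of $M^{(1)}$ has derivative
\[
a_1\psi_1^2+\sum_k\1{\eta_k(s)>0}\bigl(\cA(\psi^2)-2\psi\cA\psi\bigr)_k .
\]
So Dynkin's formula for $i=1$ and $i=2$ reads
\begin{equation}
\label{eq:dynkin}
N(t)=m(t)+M^{(1)}_t+Y,\qquad N(t)=\langle M^{(1)}\rangle_t+M^{(2)}_t+\widetilde Y,
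\end{equation}
where $\widetilde Y$ is defined like $Y$, with $2\psi_k|\psi_k'|$ in place of $|\psi_k'|$. We have $0\le\widetilde Y\le2Y$ and $\langle M^{(2)}\rangle_t\le4\langle M^{(1)}\rangle_t$. Taking expectations gives $\IE_\0\langle M^{(1)}\rangle_t\le m(t)+C\Delta(t)$. Subtracting the two identities then gives
\[
\IE_\0\bigl|\langle M^{(1)}\rangle_t-m(t)\bigr|\le C\bigl(\sqrt{m(t)}+\Delta(t)\bigr)=o(m(t)).
\]
The jumps of $M^{(1)}$ have size at most $1$. By the martingale central limit theorem~\cite[Ch.~5]{LS}, $M^{(1)}_t/\sqrt{m(t)}\Rightarrow\mathcal N(0,1)$; also $\Var M^{(1)}_t\sim m(t)$. It remains to prove that $\Var Y=o(m(t))$.

\emph{Step 2: survival of a second-class customer.} Let $\psi^u_k(s)$ be the probability that $Z(s)\ne0$, when $\eta(0)=u$ and $Z(0)=k$. Given the driving walk, each jump of $Z$ can only be delayed by enlarging $\eta$, by induction on the jumps. So $\psi^u\ge\psi$, and $\psi^u$ is non-decreasing in $u$.

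We claim that $\cA\psi^u\le0$ on $\{1,\ldots,n\}$. View $\cA$ as an $n\times n$ matrix, with killing at $0$, so that $\cA\mathbf 1\le0$. Given the path of $\eta$, the vector of survival probabilities is obtained from $\mathbf 1$ by applying finitely many matrices $\re^{v\sigma\cA}$, where $v\ge0$ and $\sigma$ is diagonal with entries $\1{\eta_k=0}$. Now $\cA\re^{v\sigma\cA}=\re^{v\cA\sigma}\cA$, and $\re^{v\cA\sigma}$ has non-negative entries. This proves the claim.

If $z_0=\tilde z_0=0$, summation by parts shows that the bilinear form of $D$ is $D(z,\tilde z)=-\sum_k\alpha_kz_k(\cA\tilde z)_k$. Put $g^u:=\psi^u-\psi$, so that $0\le g^u\le1$ and $D(g^u,\psi)\ge0$. Then
\begin{equation}
\label{eq:D-compare}
D(g^u)\le D(\psi^u)-D(\psi)\le D(g^u)+2\sqrt{D(g^u)D(\psi)}.
\end{equation}
The middle expression is non-decreasing in $u$, because for $u\le u'$ we have
$D(\psi^{u'})-D(\psi^u)=D(\psi^{u'}-\psi^u,\psi^{u'}+\psi^u)\ge0$. Also
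\begin{equation}
\label{eq:D-psi}
\int_0^tD(\psi(s))\ud s\le\int_0^t\sum_k\alpha_k|\psi'_k(s)|\ud s=m(t).
\end{equation}

\emph{Step 3: the variance of $Y$.} Let $G_s:=\int_0^sP_{s-v}W_v\ud v$. The first identity in~\eqref{eq:dynkin}, for the process started at $u$, gives $G_s(u)=\IE_uN(s)-m(s)-\sum_k\psi_k(s)u_k$. Hence
\[
G_s(u+e_k)-G_s(u)=g_k^u(s),\quad\text{for } 0\le k\le n.
\]
The Doob martingale of $Y$ is $\int_0^sW_{t-v}(\eta(v))\ud v+G_{t-s}(\eta(s))$. When $\eta$ crosses the edge $\{u+e_k,u+e_{k+1}\}$ at time $s$, this martingale jumps by $\pm(g^u_{k+1}-g^u_k)(t-s)$. By~\eqref{eq:ratio}, the expected rate of such crossings is at most $2c_k\IP_\0[\eta(s)=u]$. Using~\eqref{eq:D-compare}, domination by $\nu$, and~\eqref{eq:D-psi}, we get
\begin{equation}
\label{eq:varY}
\Var Y\le2\int_0^t\nu\bigl[D(\psi^u(s))-D(\psi(s))\bigr]\ud s\le2J+4\sqrt{Jm(t)},
\end{equation}
where $\nu[\,\cdot\,]$ averages over $u$, and $J:=\int_0^t\nu[D(g^u(s))]\ud s$.

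To bound $J$, note that $G_0=0$ and $\partial_sG_s=\cL G_s+W_s$. These functions grow at most linearly in $u$, so lie in $L^2(\nu)$, and
\[
\tfrac12\partial_s\Var_\nu G_s=-\nu[D(g^u(s))]+\Cov_\nu(G_s,W_s).
\]
Both $u_k-G_s(u)$ and $(u_k-1)^+$ are non-decreasing in $u_k$. Conditioning on the other coordinates, we find
\[
\Cov_\nu\bigl(G_s,(u_k-1)^+\bigr)\le\Cov_\nu\bigl(u_k,(u_k-1)^+\bigr)\le\nu[u_k(u_k-1)]\le C\alpha_k^2 .
\]
Therefore $J\le\int_0^t\Cov_\nu(G_s,W_s)\ud s\le C\Delta(t)$, and~\eqref{eq:varY} gives $\Var Y=o(m(t))$.
\end{proof}

\subsection{Lamperti-type rates and proof of Theorem~\ref{thm:lamperti}}

For the rates~\eqref{eq:lamperti}, put $\gamma:=\frac12+2\mu$ and $A:=\Gamma(1+2\mu)/\Gamma(1-2\mu)$. Then
\[
\alpha_k=\prod_{i=1}^k\frac{i-2\mu}{i+2\mu}\sim Ak^{1-2\gamma},\qquad f(k)\sim\frac{k^{2\gamma}}{A\gamma}.
\]
For $0<\mu\le1/4$, Theorem~\ref{thm:rate} applies with $\alpha^*=0$.

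\begin{proof}[Proof of Theorem~\ref{thm:lamperti}(a)]
By Theorem~\ref{thm:rate}, it suffices to show that $m(t)\sim C_\mu t^{1-\gamma}$. For $i\in\ZP$, let $\Sigma_i(t):=\sum_kk^{2\gamma+2i}\rho_k(t)$. Since $\rho_k\le1$, the last identity in~\eqref{eq:rho} gives $\Sigma_0(t)\sim A\gamma t$. For $i\ge1$, Taylor's formula shows that
\[
\cA k^{2\gamma+2i}\sim2i(\gamma+i)k^{2\gamma+2i-2},\quad\text{as }k\to\infty.
\]
By~\eqref{eq:rho} and Dynkin's formula for $\zeta$, we have $\Sigma_i'(t)=a_1+\sum_k\rho_k(t)\,\cA k^{2\gamma+2i}$. So, by induction, $\Sigma_i'\sim2i(\gamma+i)\Sigma_{i-1}$ and
\[
\lim_{t\to\infty}\frac{\Sigma_i(t)}{(2t)^i\,\Sigma_0(t)}=\frac{(\gamma+1)\cdots(\gamma+i)}{i+1}.
\]
These limits are the moments of the product $\xi$ of a uniform variable on $[0,1]$ and an independent Gamma variable with shape $\gamma+1$, and they determine its law. Let $\xi_t$ take the value $k^2/(2t)$ with probability $k^{2\gamma}\rho_k(t)/\Sigma_0(t)$. Then $\xi_t\Rightarrow\xi$. Moreover, for $t\ge1$,
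\[
\IE\bigl[\xi_t^{-\gamma}\1{\xi_t\le\eps}\bigr]\le Ct^{\gamma-1}\sum_{1\le k\le\sqrt{2\eps t}}\alpha_k\le C\eps^{1-\gamma}.
\]
Hence $\IE\xi_t^{-\gamma}\to\IE\xi^{-\gamma}=1/((1-\gamma)\Gamma(\gamma+1))$, and
\[
m(t)=(2t)^{-\gamma}\,\Sigma_0(t)\,\IE\xi_t^{-\gamma}\sim\frac{A\,t^{1-\gamma}}{2^\gamma(1-\gamma)\Gamma(\gamma)}=C_\mu t^{1-\gamma}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lamperti}(b)]
Now $\alpha_k=1/(2k+1)$ and $f(k)=2k(k+1)$. We first show that
\begin{equation}
\label{eq:m-critical}
m(t)=\tfrac14\log t+O(1).
\end{equation}
The upper bound is~\eqref{eq:m-upper} with $s=t$. For the lower bound, let $n=\lceil\sqrt t\,\rceil$ and $1\le k<n$. Started at $k$, the walk hits $n$ before $0$ with probability $f(k)/f(n)$, and its expected time at $l$ before $\tau$ is $\alpha_lf(k\wedge l)\le Ck$. So
\[
\rP_k[\tau>t]\le\frac{f(k)}{f(n)}+\frac{Ckn}t\le\frac{Ck}n .
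\]
Thus $m(t)\ge\sum_{1\le k<n}\alpha_k(1-Ck/n)$, which proves~\eqref{eq:m-critical}.

By Lemma~\ref{lem:sandwich}, $\prod_k(1-\rho_k(t))\le\IP_\0[\eta(t)=\0]\le\re^{-m(t)}$. As $\sum_k\alpha_k^2<\infty$, both sides are of order $t^{-1/4}$. The return probability thus tends to $0$ and has infinite integral, so $\eta$ is null recurrent. The central limit theorem follows from Theorem~\ref{thm:rate}(b) and~\eqref{eq:mean}, since $\Delta(t)$ is bounded.

We turn to the maximum. For $1<\theta<3$, \eqref{eq:mgf} and~\eqref{eq:m-critical} give $\IE_\0\theta^{N(t)}\le Ct^{(\theta-1)/4}$ for $t\ge1$. So $\sum_n\IP_\0[N(n)>y\log n]<\infty$ whenever $y\log\theta>1+(\theta-1)/4$. Letting $\theta\uparrow3$ and using~\eqref{eq:interp}, we get the upper bound $3/(2\log3)$.

For the lower bound, fix a small $\eps>0$ and work in the $n$-truncated system, with $n$ large. Let $\nu$ be its stationary law, and $\cE_\nu$ its Dirichlet form with $\nu$ in place of $\pi$. Put
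\[
\ell:=\Bigl\lfloor\Bigl(\frac3{\log3}-\frac32-\eps\Bigr)\log n\Bigr\rfloor,\qquad
T_n:=\inf\Bigl\{t:N(t)\ge\ell+\Bigl(\frac32-\eps\Bigr)\log n\Bigr\}.
\]
We claim that
\begin{equation}
\label{eq:hitting}
\IE_\0T_n\le C(n\log n)^2 .
\end{equation}
Given this, Markov's inequality and the Borel--Cantelli lemma show that, a.s., $T_n\le n^{2+\eps}$ for all large $n$ that are powers of $2$. Truncation decreases $N$, so in the original system
\[
\liminf_{t\to\infty}\frac{\max_{s\le t}N(s)}{\log t}\ge\frac{(3/\log3)-2\eps}{2+\eps},\as,
\]
and we may let $\eps\downarrow0$.

To prove~\eqref{eq:hitting}, let $F(u)$ be the probability, starting at $u$, of visiting $\0$ before $T_n$. The formula for mean hitting times of reversible chains~\cite[Ch.~7]{BdH} is $\IE_\0T_n=\nu[F]/\cE_\nu(F)$, so we need a lower bound on $\cE_\nu(F)$. Let $F_k$ be the $\nu$-average of $F$ over coordinate $k$. By~\eqref{eq:poincare} and~\eqref{eq:path},
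\begin{equation}
\label{eq:onesite}
\nu[(F-F_k)^2]\le C\alpha_kf(k)\,\cE_\nu(F)\le Ck\,\cE_\nu(F).
\end{equation}
Let $\omega$ be a product probability measure with density $\phi=\prod_{k\le n}\phi_k(u_k)$ with respect to $\nu$, where $\nu[\phi_k]=1$ and $\chi_k:=\Var_\nu\phi_k\le2/k+C/k^2$. Write $\phi-1=\sum_k(\phi_k-1)\prod_{l>k}\phi_l$. The $k$th term is orthogonal to $F_k$, so the Cauchy--Schwarz inequality and~\eqref{eq:onesite} give
\begin{equation}
\label{eq:tilt}
|\omega[F]-\nu[F]|\le\sum_{k=1}^n\Bigl(Ck\,\cE_\nu(F)\,\chi_k\prod_{l=k+1}^n(1+\chi_l)\Bigr)^{1/2}\le Cn\log n\,\sqrt{\cE_\nu(F)}.
\end{equation}
This applies to the point mass at $\0$, for which $\chi_k=1/(2k)$. It also applies to the measure, called $\omega$ from now on, obtained from $\nu$ by replacing $\alpha_k$ by $3\alpha_k$ for $5\le k\le n$; for those $k$ we have $\chi_k=4\alpha_k/((1-\alpha_k)(1-9\alpha_k))$.

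Under $\omega$, the sum $S:=\sum_{k=5}^nu_k$ has mean and variance $\frac32\log n+O(1)$. So the event $E:=\{|S-\frac32\log n|\le\eps\log n\}$ has $\omega(E)\to1$. On $E$,
\[
\phi=3^S\prod_{k=5}^n\frac{1-3\alpha_k}{1-\alpha_k}\le Cn^{(\frac32+\eps)\log3-1}\le Cn^23^{-\ell}.
\]
Neither $E$ nor $\phi$ depends on $u_1$, and $F=0$ on $E\cap\{u_1=\ell\}$. Since $\nu\{u_1=\ell\}=\frac23\,3^{-\ell}$, it follows that
\[
\omega[F\mathbf 1_E]^2=\omega[F_1\mathbf 1_E]^2\le Cn^23^{-\ell}\,\nu[F_1^2\mathbf 1_E]\le Cn^2\,\nu[(F-F_1)^2]\le Cn^2\cE_\nu(F).
\]
Together with the two cases of~\eqref{eq:tilt}, this gives $1=F(\0)\le o(1)+Cn\log n\,\sqrt{\cE_\nu(F)}$, and~\eqref{eq:hitting} follows.
\end{proof}

\subsection{The gap below ballistic motion and proof of Theorem~\ref{thm:dichotomy}}

Let $\lambda_k=\lambda_k(u):=\sum_{l\ge k}u_l$, so that $\lambda_1=\|u\|$. Each transition changes exactly one $\lambda_k$. It increases by $1$ at rate $c_{k-1}\1{u_{k-1}>0}/\alpha_{k-1}$, where we read $\1{u_0>0}$ as $1$, and decreases by $1$ at rate $c_{k-1}\1{u_k>0}/\alpha_k$. In particular, by telescoping,
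\begin{equation}
\label{eq:Phi}
\Phi_k(u):=\sum_{l=1}^k\frac{\lambda_l}{c_{l-1}}\quad\text{satisfies}\quad\cL\Phi_k(u)=1-\frac{\1{u_k>0}}{\alpha_k}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
(a) The Dynkin martingale of $\Phi_k(\eta)$ has bounded jumps that occur at a bounded rate, so it is a.s.\ $o(t)$. Since $\Phi_k(u)\le f(k)\|u\|$, \eqref{eq:Phi} gives $\liminf_{t\to\infty} N(t)/t\ge(1-1/\alpha_k)/f(k)>0$.

(b) For $\theta>0$, let $\phi(x):=\sinh(\theta x)$, $\nabla\phi(x):=\phi(x+1)-\phi(x)$, and $V(u):=\sum_k\phi(\lambda_k)/c_{k-1}$. Then
\[
\cL V(u)=\nabla\phi(\lambda_1)+\sum_{k:\,u_k>0}\frac{\nabla\phi(\lambda_{k+1})-\nabla\phi(\lambda_k-1)}{\alpha_k}.
\]
If $u_k>0$, then $\lambda_{k+1}\le\lambda_k-1$, so each numerator is non-positive by convexity. We therefore get an upper bound on replacing each $\alpha_k$ by $1$. The differences $\nabla\phi(\lambda_{k+1})-\nabla\phi(\lambda_k)$ telescope, and so
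\[
\cL V(u)\le\nabla\phi(0)+\sum_{k:\,u_k>0}\bigl(\nabla\phi(\lambda_k)-\nabla\phi(\lambda_k-1)\bigr)\le\sinh\theta+\beta V(u),
\]
where $\beta:=2B(\cosh\theta-1)$. The last step uses $\nabla\phi(x)-\nabla\phi(x-1)=2(\cosh\theta-1)\phi(x)$ and $c_{k-1}\le B$.

Hence $\re^{-\beta t}(V(\eta(t))+\beta^{-1}\sinh\theta)$ is a non-negative supermartingale. As $V(u)\ge\phi(\|u\|)/a_1$, the maximal inequality yields
\[
\IP_\0\Bigl[\max_{s\le t}N(s)\ge x\Bigr]\le\frac{a_1\re^{\beta t}\sinh\theta}{\beta\sinh(\theta x)}.
\]
Take $x=\sqrt{2B(1+\eps)t\log t}$ and $\theta=x/(2Bt)$. Then $\theta x=(1+\eps)\log t$ and $\beta t=\frac12\theta x+o(1)$. For large $t$ the bound is at most $C\theta^{-1}t^{-(1+\eps)/2}\le Ct^{-\eps/2}$. Apply the Borel--Cantelli lemma along $t=(1+\eps)^i$, $i\in\N$, and let $\eps\downarrow0$.
\end{proof}

\section{Recurrence: an integral test}
\label{sec:test}

\subsection{Overview}

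In this section $\alpha_k\le1$ for all $k$, and $j\in\ZP$ is fixed. Constants may depend on $j$. Inner products $\langle\cdot,\cdot\rangle$ and norms $\|\cdot\|_1$, $\|\cdot\|_2$ are taken with respect to $\pi$. We first reduce Theorem~\ref{thm:test} to the finiteness of an expected occupation time. We then bound that expectation from below in \S\ref{sec:test-lower} and from above in \S\ref{sec:test-upper}.

\begin{lemma}
\label{lem:01}
If $\int_0^\infty\IP_\0[N(t)\le j]\ud t=\infty$, then $\liminf_{t\to\infty}N(t)\le j$, a.s., from every initial state. Otherwise $\liminf_{t\to\infty}N(t)>j$, a.s., from every initial state.
\end{lemma}

\begin{proof}
By~\eqref{eq:Phi}, $\cL\Phi_k(u)\le\1{u_k=0}$. On the event that queue $k$ is empty for only a finite total time, the Dynkin martingale of $\Phi_k(\eta)$ is therefore bounded below. Having bounded jumps, it converges a.s.\ on that event. But it jumps by $1/a_1$ at every arrival. So, a.s., every queue is empty for an infinite total time.

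Since $\zeta$ is recurrent, it follows that a second-class customer a.s.\ leaves the system. The coupled processes started at $u$ and $u+e_k$ thus eventually agree, and $\IP_u[\liminf_t N(t)\le j]$ does not depend on $u$. By the Markov property and L\'evy's zero--one law, this probability is $0$ or $1$.

Let $O_T:=\int_0^T\1{N(t)\le j}\ud t$. Monotonicity and the Markov property give $\IE_\0O_T^2\le2(\IE_\0O_T)^2$. By the Paley--Zygmund inequality, $\IP_\0[O_T\ge\frac12\IE_\0O_T]\ge\frac18$. If $\IE_\0O_\infty=\infty$, then $\IP_\0[O_\infty=\infty]\ge\frac18$, which gives the first assertion. Conversely, after any stopping time at which $N\le j$, there is no arrival for one time unit with conditional probability $\re^{-a_1}$. So $O_\infty=\infty$ a.s.\ on $\{\liminf_t N(t)\le j\}$, which gives the second.
\end{proof}

For a finitely supported sequence $q$ in $[0,1)$, define
\[
\Psi(q):=\Bigl(2j+\sum_kq_k\Bigr)^j\prod_k(1-q_k).
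\]
Logarithmic differentiation shows that $\Psi$ is non-increasing in each $q_k$. With $r(t)$ as in~\eqref{eq:r}, put
\[
R(t):=\sum_kr_k(t),\qquad w(t):=\prod_k(1-r_k(t)),\qquad H(t):=\Psi(r(t))=(2j+R(t))^jw(t).
\]
Since $R$ is non-decreasing and eventually positive, $I_j=\infty$ if and only if $\int_0^\infty H(t)\ud t=\infty$.

Call $k$ \emph{active} at time $t$ if $0<r_k(t)<\alpha_k$, and let $d(t)$ be the number of active indices. Outside a locally finite set of times, $r_k'=(1-r_k)/(2t)$ for active $k$, and $r_k'=0$ for the others. Hence
\begin{equation}
\label{eq:derivs}
-\frac{w'(t)}{w(t)}=\frac{d(t)}{2t},\qquad0\le R'(t)\le\frac{d(t)}{2t},\qquad-\frac{H'(t)}{H(t)}\ge\frac{d(t)}{4t}.
\end{equation}
Although $d$ may be unbounded, integration by parts shows that it is bounded on average:
\begin{equation}
\label{eq:dim}
\int_0^Td(t)H(t)\ud t\le-4\int_0^TtH'(t)\ud t\le4\int_0^TH(t)\ud t .
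\end{equation}

\subsection{Lower bound: product test functions}
\label{sec:test-lower}

\begin{proposition}
\label{prop:lower}
For all $t>0$, we have $\IP_\0[N(t)\le j]\ge c\,\re^{-4d(t)}H(t)$. Consequently,
\[
\int_0^\infty\IP_\0[N(t)\le j]\ud t\ge c\int_0^\infty H(t)\ud t .
\]
\end{proposition}

\begin{proof}
Let $z_0=1$, let $(z_k)_{k\in\N}$ be a finitely supported sequence in $[0,1)$, and put $\phi(u):=\prod_kz_k^{u_k}$. Then
\[
\|\phi\|_1=\prod_k\frac1{1-\alpha_kz_k},\qquad\|\phi\|_2^2=\prod_k\frac1{1-\alpha_kz_k^2},\qquad\cE(\phi)=\|\phi\|_2^2\,D(z).
\]
The function $\phi$ lies in the domain of $\cE$, being the limit in the form norm of the finitely supported functions $\phi\1{\|u\|\le n}$. Since $P_t\phi$ is non-increasing, Jensen's inequality for the spectral measure of $\phi$ gives
\[
\|\phi\|_1\,P_t\phi(\0)\ge\langle\phi,P_t\phi\rangle\ge\|\phi\|_2^2\,\re^{-tD(z)}.
\]
Let $S_j:=\{u:\|u\|\le j\}$. The functions $h_t$ of~\eqref{eq:h} and $\mathbf 1_{S_j}$ are non-increasing, and $\phi\pi/\|\phi\|_1$ is the product measure $\nu_{\alpha z}$. By Harris's inequality,
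\[
\IP_\0[N(t)\le j]\ge\langle h_t\mathbf 1_{S_j},\phi\rangle\ge\nu_{\alpha z}(S_j)\,\langle h_t,\phi\rangle=\nu_{\alpha z}(S_j)\,P_t\phi(\0).
\]
The multinomial theorem gives $\|\phi\|_1\,\nu_{\alpha z}(S_j)\ge\sum_{i=0}^j(\sum_k\alpha_kz_k)^i/i!$. Define $q_k$ by
\[
1-q_k:=\frac{(1-\alpha_kz_k)^2}{1-\alpha_kz_k^2}=1-\alpha_k+\frac{\alpha_k(1-z_k)^2}{1-\alpha_kz_k^2}.
\]
Then $0\le q_k\le\alpha_k$. As $\alpha_k\le1$, we also have
\begin{equation}
\label{eq:q}
1-q_k\ge\frac{1-\alpha_kz_k}{1+\alpha_kz_k}\ge\max\Bigl\{1-2\alpha_kz_k,\ \frac{1-z_k}{1+z_k}\Bigr\}.
\end{equation}
In particular $\alpha_kz_k\ge q_k/2$, and the bounds above combine to give
\begin{equation}
\label{eq:variational}
\IP_\0[N(t)\le j]\ge c\,\Psi(q)\,\re^{-tD(z)}.
\end{equation}

We now choose $z$. Write $d=d(t)$. Let $x_1<\cdots<x_d$ be the values of $f$ at the active indices, and let $x_0:=0$ and $x_{d+1}:=t$. Let $\hat z(x)$ equal $(1-\sqrt{x/t})/(1+\sqrt{x/t})$ at each $x=x_i$, be linear between these points, and vanish for $x\ge t$. Set $z_k:=\hat z(f(k))$. Since $1/c_k=f(k+1)-f(k)$,
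\[
D(z)\le\int_0^t\hat z'(x)^2\ud x\le\frac4t\sum_{i=0}^d\frac{(\sqrt{x_{i+1}}-\sqrt{x_i})^2}{x_{i+1}-x_i}\le\frac{4(d+1)}t .
\]
Moreover, $q_k\le r_k(t)$ for every $k$. Indeed, if $r_k(t)=0$ then $z_k=q_k=0$. If $k$ is active, then~\eqref{eq:q} gives $1-q_k\ge\sqrt{f(k)/t}$. In the remaining case $r_k(t)=\alpha_k$. So $\Psi(q)\ge H(t)$, and~\eqref{eq:variational} gives the first claim. For the second, Jensen's inequality and~\eqref{eq:dim} show that $\int_0^T\re^{-4d(t)}H(t)\ud t\ge\re^{-16}\int_0^TH(t)\ud t$ for every $T$.
\end{proof}

\subsection{Upper bound: a Nash inequality for monotone functions}
\label{sec:test-upper}

We bound the return probability $p(t):=\IP_\0[\eta(t)=\0]$ by Nash's method~\cite{nash,coulhon}. The required inequality is needed only for non-increasing functions, and for these it can be built one coordinate at a time.

\begin{lemma}
\label{lem:nash}
Let $r$ be a finitely supported sequence in $[0,1)$ with $r_k\le\alpha_k$ for all $k$. For every non-negative, non-increasing $h\in\ell^1(\pi)$,
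\[
\|h\|_2^2\le\|h\|_1^2\prod_k(1-r_k)+32\,\cE(h)\sum_k\frac{r_kf(k)}{(1-r_k)^2}.
\]
\end{lemma}

\begin{proof}
Fix $k$ with $r_k>0$, and abbreviate $r=r_k$ and $\alpha=\alpha_k$. Let $\cQ$ be the generator of the $M/M/1$ queue with arrival rate $1$ and service rate $1/\alpha$. It is self-adjoint for the weights $\alpha^i$ on $\ZP$, with Dirichlet form $\sum_i\alpha^i(g(i+1)-g(i))^2$. If $r<\alpha$, let
\[
K_k:=(I-\theta\cQ)^{-1},\quad\text{where }\theta:=\frac{r\alpha}{(1-r)(\alpha-r)}.
\]
If $r=\alpha$, so that $\alpha<1$, let $K_k$ be the orthogonal projection onto the constants. In both cases $K_k$ is a Markov kernel that preserves non-increasing functions, and $0\le K_k\le I$ as an operator. Also $K_k(0,i)=(1-r)r^i$. For $r<\alpha$, this holds because the equation $K_k(0,\cdot)(I-\theta\cQ)=\delta_0$, summed over the states above $i$, becomes the identity $r^{i+1}=\theta(1-r)r^i(1-r/\alpha)$.

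We claim that
\begin{equation}
\label{eq:K}
I-K_k\le\frac{32r}{(1-r)^2}\,(-\cQ).
\end{equation}
If $\alpha-r\ge\alpha(1-r)/2$, this follows from $I-K_k\le-\theta\cQ$ and $\theta\le2r/(1-r)^2$. Otherwise $\alpha<2r$ and $1-\alpha>(1-r)/2$. Then, since $K_k\ge0$ fixes the constants, \eqref{eq:poincare} gives $I-K_k\le4\alpha(1-\alpha)^{-2}(-\cQ)$, and~\eqref{eq:K} again follows.

Now let $K_k$ act on coordinate $k$ of functions on $\DF$, and let $K$ be the product of these operators over $k$ with $r_k>0$. They commute and lie between $0$ and $I$, so $I-K\le\sum_k(I-K_k)$. By~\eqref{eq:K} and~\eqref{eq:path},
\[
\langle h,(I-K)h\rangle\le32\,\cE(h)\sum_k\frac{r_kf(k)}{(1-r_k)^2}.
\]
Finally, $Kh$ is non-increasing, so $\langle h,Kh\rangle\le\|h\|_1\,Kh(\0)$. Since $r_k\le\alpha_k$,
\[
Kh(\0)=\sum_uh(u)\prod_k(1-r_k)r_k^{u_k}\le\|h\|_1\prod_k(1-r_k).\qedhere
\]
\end{proof}

\begin{proposition}
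\label{prop:upper}
We have $\int_0^\infty\IP_\0[N(t)\le j]\ud t\le C\int_0^\infty H(t)\ud t$.
\end{proposition}

\begin{proof}
We may assume that the right-hand side is finite, so that $w$ decreases continuously from $1$ to $0$. Apply Lemma~\ref{lem:nash} with $r=r(s)$ and $h=h_{t/2}$. By~\eqref{eq:h} and the spectral theorem, $\|h\|_1=1$, $\|h\|_2^2=p(t)$ and $\cE(h)=-p'(t)$. The function $f(k)/(1-r_k(s))^2$ equals $s$ while $k$ is active, and is constant before and after. Using $r\le1-(1-r)^2$, we get
\[
\sum_k\frac{r_k(s)f(k)}{(1-r_k(s))^2}\le\sum_k\Bigl(\frac{f(k)}{(1-r_k(s))^2}-f(k)\Bigr)=\int_0^sd(v)\ud v .
\]
Therefore
\begin{equation}
\label{eq:ode}
p(t)\le w(s)-32\,p'(t)\int_0^sd(v)\ud v,\quad\text{for all }s,t>0.
\end{equation}

For $x>0$, let $s(x):=\inf\{s:w(s)\le\re^{-x}\}$ and $U(x):=\int_0^xs(y)\ud y$. Then $s(\cdot)$ is increasing and $w(s(x))=\re^{-x}$. By~\eqref{eq:derivs},
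\begin{equation}
\label{eq:change}
U(x)=\frac12\int_0^{s(x)}d(v)\ud v,\qquad R(s(x))\le R(s(y))+x-y\quad\text{for }y\le x.
\end{equation}
Put $x(t):=\log(2/p(t))$ and take $s=s(x(t))$ in~\eqref{eq:ode}, so that $w(s)=p(t)/2$. We obtain
\begin{equation}
\label{eq:x}
1\le128\,U(x(t))\,x'(t),\quad\text{and hence}\quad t\le128\int_0^{x(t)}(x(t)-y)\,s(y)\ud y .
\end{equation}

Iterating~\eqref{eq:ratio} gives $\IP_\0[N(t)\le j]\le p(t)(1+m(t))^j$. If $f(k)\le s/4$, then $r_k(s)\ge\alpha_k/2$, so~\eqref{eq:m-upper} gives $m(t)\le2R(s)+4t/s$ for every $s>0$. With $x=x(t)$ and $s=s(x)$, the second part of~\eqref{eq:x} now shows that
\[
m(t)\le2R(s(x))+512\,\Lambda(x),\quad\text{where }\Lambda(x):=\int_0^x(x-y)\frac{s(y)}{s(x)}\ud y .
\]
Using the first part of~\eqref{eq:x} to change variables, we get
\begin{equation}
\label{eq:main-int}
\int_0^\infty\IP_\0[N(t)\le j]\ud t\le C\int_0^\infty\re^{-x}\,U(x)\Bigl(\bigl(1+R(s(x))\bigr)^j+\Lambda(x)^j\Bigr)\ud x .
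\end{equation}

We bound the two terms in turn. By~\eqref{eq:change},
\[
U(x)\bigl(1+R(s(x))\bigr)^j\le\int_0^xs(y)\bigl(1+R(s(y))\bigr)^j(1+x-y)^j\ud y .
\]
Next, $U(x)\Lambda(x)^j$ is the integral over $(y_0,\ldots,y_j)\in[0,x]^{j+1}$ of
\[
s(x)^{-j}\prod_{i=0}^js(y_i)\prod_{i=1}^j(x-y_i),
\]
which is at most $s(y)(x-y)^j$ with $y=\min_iy_i$. Hence $U(x)\Lambda(x)^j\le(j+1)\int_0^xs(y)(x-y)^{2j}\ud y$. Insert these two bounds in~\eqref{eq:main-int} and integrate first over $x\ge y$. The result is at most
\[
C\int_0^\infty\re^{-y}s(y)\bigl(1+R(s(y))\bigr)^j\ud y=\frac C2\int_0^\infty d(v)\,w(v)(1+R(v))^j\ud v,
\]
where we used~\eqref{eq:derivs} to substitute $v=s(y)$. Since $w(1+R)^j\le H$, the proposition follows from~\eqref{eq:dim}.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:test} and Corollary~\ref{cor:series}}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
By Propositions~\ref{prop:lower} and~\ref{prop:upper}, $\int_0^\infty\IP_\0[N(t)\le j]\ud t$ is infinite if and only if $I_j$ is. Apply Lemma~\ref{lem:01} for each $j\in\ZP$, and use~\eqref{eq:N}.
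\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:series}]
(a) Let $\delta:=(1-\sup_k\alpha_k)^2$ and $\bar r_k(t):=\alpha_k\1{f(k)\le t}$. Then $\bar r(\delta t)\le r(t)\le\bar r(t)$. As $\Psi$ is monotone, $I_j$ is infinite if and only if
\[
\int_0^\infty\Psi(\bar r(t))\ud t=\sum_{n\ge0}\frac{\Psi(\alpha_1,\ldots,\alpha_n,0,\ldots)}{c_n}
\]
is infinite, and this is equivalent to~\eqref{eq:series}.

(b) Let $\alpha_0:=1$, $\alpha_1:=1/2$, and
\[
\alpha_k:=\min\Bigl\{\frac12,\ \frac2k+\frac{J+1}{k\log k}\Bigr\},\quad\text{for }k\ge2 .
\]
This sequence is non-increasing, so it arises from the rates $b_k=1$ and $a_k=\alpha_k/\alpha_{k-1}\in(0,1]$. We have $\sum_{k=1}^n\alpha_k\asymp\log n$, $\prod_{k=1}^n(1-\alpha_k)\asymp n^{-2}(\log n)^{-J-1}$, and $a_{n+1}\alpha_n\asymp1/n$. The $n$th term of~\eqref{eq:series} is thus of order $n^{-1}(\log n)^{j-J-1}$. The series diverges exactly when $j\ge J$, so $\kappa=J$.
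\end{proof}

\end{document}
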